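\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\rx}{\mathrm x}
\newcommand{\coinf}{C_{\mathrm c}^\infty}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
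\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The \emph{in} and \emph{out} states via the Hilbert transform in time]
{Hadamard property of the \emph{in} and \emph{out} states\\ via the Hilbert transform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Wrochna that the \emph{in} and \emph{out} states of a massive Klein-Gordon field on an asymptotically static spacetime of bounded geometry exist and are pure Hadamard states. Existence follows from the energy estimate by interpolation. The Hadamard property holds because, at late times, the \emph{out} frequency splitting is a truncated Hilbert transform in the time variable, up to a smoothing operator. The evolution is never diagonalized, and the time derivatives of the coefficients need only be integrable.
\end{abstract}

\maketitle

\section{Introduction \& summary}

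\subsection{The problem and earlier work}
If a spacetime becomes static in the far future, the vacuum of the limiting spacetime can be transported back to finite times. This defines the \emph{out} state, and the far past defines the \emph{in} state. To be of use in renormalization these states must satisfy the Hadamard condition \cite{KW}, which is a condition on the wave front set of their two-point functions \cite{Ra}. The difficulty is that wave front sets do not pass to limits.

G\'erard and Wrochna \cite{GW2} proved the Hadamard property for massive fields, with long range decay in time and an arbitrary Cauchy surface of bounded geometry. Building on \cite{Ju,GW1,GOW}, they diagonalize the Cauchy evolution modulo smoothing operators. For this they develop a pseudodifferential calculus with decay in time, prove Seeley's theorem and estimates on differences of fractional powers in it, and solve a Riccati equation to all orders. G\'erard and Stoskopf \cite{GS} treat Dirac fields along similar lines. The other approaches we know of, such as \cite{Mor,VW} for the wave equation and \cite{Mol} for massive fields, rely on a special structure at infinity such as asymptotic flatness.

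We prove the full result of \cite{GW2} without any of these constructions. Apart from textbook facts, the proof consists of an energy estimate and an integration by parts in time.

\subsection{The model problem}
Let $\Sigma$ be a $d$-dimensional Riemannian manifold of bounded geometry, and let $M=\rr_t\times\Sigma_\rx$. We write $\BT$ for the Fr\'echet space of tensors on $\Sigma$, of a given type, that are bounded together with all their covariant derivatives. Consider
\[
P=-\Box_g+V,\qquad g=-dt^2+h_t,\qquad h,\,h^{-1},\,V\in C^\infty(\rr;\BT),
\]
with $V$ real. Suppose there are $\delta>0$ and an elliptic selfadjoint $a_\out\in\Psi^2(\Sigma)$, with $a_\out\geq m_0^2>0$, such that for all $j\geq0$ and $m\in\rr$
\[
(\mathrm{td})\qquad
\big\|\p_t^j(-\Delta_{h_t}+V_t-a_\out)\big\|_{H^{m+2}(\Sigma)\to H^m(\Sigma)}=O(t^{-\delta-j}),\quad t\to+\infty .
\]
These bounds follow from the symbol estimates called $(\mathrm{td})$ in \cite{GW2}.

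Let $\cU(t,s)$ be the evolution of the Cauchy data $(u,\ii^{-1}\p_nu)$, where $n$ is the future unit normal to the level sets of $t$. The covariances of the vacuum and of the \emph{out} state are
\[
c^{\pm,\vac}_\out=\frac12\mat{\one}{\pm a_\out^{-1/2}}{\pm a_\out^{1/2}}{\one}
\]
and
\begin{equation}\label{eq:limit}
c^\pm_\out(t)=\lim_{t_+\to+\infty}\cU(t,t_+)\,c^{\pm,\vac}_\out\,\cU(t_+,t).
\end{equation}
We denote by $\Lambda^\pm_\out$ the associated two-point functions (see Subsect.~\ref{ss:two}), and by $\cN^\pm\subset T^*M\setminus o$ the positive and negative frequency halves of the characteristic set $\cN$ of $P$. The first result is \cite[Thm.~1.1]{GW2}.

\begin{theorem}\label{thm:model}
Under $(\mathrm{td})$, the limit \eqref{eq:limit} exists in operator norm on $H^{1/2}(\Sigma)\oplus H^{-1/2}(\Sigma)$ and defines a pure state, which satisfies the Hadamard condition
\begin{equation}\label{eq:had}
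\WF'(\Lambda^\pm_\out)\subset\cN^\pm\times\cN^\pm .
\end{equation}
\end{theorem}

\subsection{General asymptotically static spacetimes}
A lapse $\alpha>0$ and a shift $b$ cost nothing in our approach, so we work directly with
\[
g=-\alpha^2dt^2+(d\rx^i+b^idt)\,h_{ij}\,(d\rx^j+b^jdt).
\]
We assume:
\begin{itemize}
\item[$(\mathrm{bg})$] $\alpha,\alpha^{-1},b,h,h^{-1},V$ belong to $C^\infty(\rr;\BT)$ and are bounded in $\BT$ for $t\geq0$;
\item[$(\mathrm{ast})$] $\p_t^j(\alpha,b,h,V)\in L^1(\rr^+;\BT)$ for all $j\geq1$, and $b\to0$ as $t\to+\infty$.
\end{itemize}
Then $\alpha,h,V$ converge in $\BT$ to some $\alpha_\out,h_\out,V_\out$. From now on $L^2(\Sigma)$, its scalar product $(\cdot|\cdot)$, adjoints and $\dive$ refer to the volume density of $h_\out$. The last assumption is that the limit is massive:
\begin{itemize}
\item[$(\mathrm{pos})$] $a_\out:=-\dive(\alpha_\out h_\out^{-1}d\,\cdot\,)+\alpha_\out V_\out\geq m_0^2>0$.
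\end{itemize}
The Cauchy evolution of the limiting static equation is $\ee^{\ii tA_\out}$, where
\[
A_\out=\mat{0}{\alpha_\out}{a_\out}{0}.
\]
Its vacuum covariances are the spectral projections $c^{\pm,\vac}_\out=\one_{\rr^\pm}(A_\out)$.

\begin{theorem}\label{thm:main}
Assume $(\mathrm{bg})$, $(\mathrm{ast})$, $(\mathrm{pos})$. Then:
\begin{enumerate}
\item the limit \eqref{eq:limit} exists in operator norm on $H^{m+1/2}(\Sigma)\oplus H^{m-1/2}(\Sigma)$, for every $m\in\rr$;
\item the $c^\pm_\out(t)$ are projections and are the covariances of a pure quasi-free state;
\item this state satisfies the Hadamard condition \eqref{eq:had};
\item $c^\pm_\out(0)$ differs from the reference covariance $c^\pm_\rf(0)$ of \cite{GOW,GW2} by an operator that is bounded between any two Sobolev spaces.
\end{enumerate}
\end{theorem}

The reflection $t\mapsto-t$ gives the corresponding statements for the \emph{in} state. Theorem~\ref{thm:main} contains Theorem~\ref{thm:model} as well as \cite[Thm.~5.5]{GW2}; the hypotheses are compared in Appendix~\ref{app:hyp}. It is slightly more general, since in \cite{GW2} the shift must decay like $t^{-\mu'}$ with $\mu'>1$.

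\subsection{Outline of proofs}
We write the equation as $D_t\psi=A(t)\psi$, with $D_t=\ii^{-1}\p_t$ and evolution $U(t,s)$, and we set $S=\sgn A_\out$.

The energy estimate and interpolation show that $U(t,s)$ is almost isometric on $H^{1/2}\oplus H^{-1/2}$ for large $t,s$. A map that preserves the charge and is almost isometric almost commutes with $S$. This is the Cauchy criterion for $S_\out=\lim U(0,t)SU(t,0)$.

For the Hadamard property, let $K$ be the Hilbert transform in $t$, with its kernel cut off to $|t-s|<1$. It commutes with $D_t$. In its commutator with $A$ the singularity cancels, leaving the smooth kernel $(A(s)-A(t))/(s-t)$, which is integrable over the strip $|t-s|<1$. On solutions, smoothing in time is also smoothing in space, because $A(t)$ is elliptic. So $K$ maps solutions to solutions, up to an error that is smoothing and integrable in time. At $t=+\infty$ it acts as $S$ modulo smoothing. It follows that at late times
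\begin{equation}\label{eq:key}
\Lambda^\pm_\out=\pm\tfrac12(\one\pm K)\,\ii G\quad\text{modulo a smooth kernel},
\end{equation}
where $G$ is the causal propagator. The sign of the frequency can be read off from this formula.

Several ingredients have precedents. The first order formalism, the scale of energy spaces and the use of the Heinz-Kato inequality follow Derezi\'nski and Siemssen \cite{DS}. They also construct \emph{in} and \emph{out} bisolutions, and refer to \cite{GW2} for the Hadamard property. Deducing the Hadamard condition from the sign of the time frequency alone is familiar from the stationary case \cite{SV,SVW}. Contini and Strohmaier \cite{CS} split solutions by a spacetime microlocal partition of unity in order to propagate positivity of frequency. Averaging an evolution against a filter function in time is a standard device in adiabatic theory \cite{HW}. We are not aware of an earlier use of \eqref{eq:key} to control the limit \eqref{eq:limit}.

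\subsection{Plan of the paper}
Sect.~\ref{sec:prel} lists the standard results we use and sets up the first order system. Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Sect.~\ref{sec:exist}, and part (3) in Sect.~\ref{sec:had}. Appendix~\ref{app} compares our setting with that of \cite{GW2} and proves part (4). That part is not used elsewhere, and it is the only place where the construction of \cite{GOW} appears.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We set $\cH^m=H^{m+1/2}(\Sigma)\oplus H^{m-1/2}(\Sigma)$, and $\pi_0\psi=\psi_0$ for $\psi=(\psi_0,\psi_1)$. The norm of $X:\cH^m\to\cH^{m'}$ is written $\|X\|_{m\to m'}$, or $\|X\|_m$ if $m'=m$.

Let $\cB^j$ be the Fr\'echet space of operators that are bounded from $\cH^{m+j}$ to $\cH^m$ for every $m$. Thus $\cB^j\cB^{j'}\subset\cB^{j+j'}$. The elements of $\cB^{-\infty}=\bigcap_j\cB^j$ are called \emph{smoothing}. A function with values in a Fr\'echet space is called bounded, or integrable, if each of its seminorms is. Integrals of operators are taken in the strong sense.

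\subsection{Standard results}
By $(\mathrm{bg})$ and the completeness of $\Sigma$, the level sets of $t$ are Cauchy surfaces. We use the following facts.

\smallskip
\noindent(S1) \emph{Sobolev spaces} \cite{Sh}. The $H^m(\Sigma)$ form an interpolation scale, and the Sobolev embeddings hold uniformly on $\Sigma$. A differential operator of order $j$ with coefficients in $\BT$ maps $H^{m+j}$ to $H^m$, with norm controlled by finitely many seminorms of the coefficients. If it is of order $2$, symmetric, uniformly elliptic and bounded below by a positive constant, then it is an isomorphism $H^{m+2}\to H^m$ for all $m$. The norm of the inverse is controlled by the same seminorms and these two constants.

\smallskip
\noindent(S2) \emph{Cauchy problem.} The evolution $\cU(t,s)$ preserves $\coinf(\Sigma)^2$ \cite[Thm.~3.2.11]{BGP}, and it is bounded in $\cB^0$ for $t,s$ in a compact interval. The latter is the usual energy inequality \cite[Sect.~23.2]{Ho}, summed over uniform charts using finite speed of propagation.

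\smallskip
\noindent(S3) \emph{Heinz-Kato inequality} (see \cite[App.~D]{DS}). In a scale of Hilbert spaces whose norms are defined by the powers of one positive operator, $\|X\|_{(1-\sigma)m+\sigma m'}\leq\|X\|_m^{1-\sigma}\|X\|_{m'}^\sigma$ for $0\leq\sigma\leq1$.

\smallskip
\noindent(S4) \emph{Propagation of singularities.} If a differential operator with real principal symbol $p$ annihilates a distribution $v$, then $\WF(v)$ lies in $p^{-1}(0)$ and is invariant under the Hamilton flow of $p$ \cite[Thm.~26.1.1]{Ho}. The causal propagator $G$ of $P$ (retarded minus advanced) satisfies $\WF'(G)\subset\cN\times\cN$ \cite[Thm.~6.5.3]{DH}.

\subsection{The first order system}
Let $\rho=(\det h/\det h_\out)^{1/2}$, and set
\[
\beta=\alpha\rho^{-1},\qquad w=\ii^{-1}b^j\p_j,\qquad
a=-\dive(\alpha\rho\,h^{-1}d\,\cdot\,)+\alpha\rho V .
\]
Then $\alpha\rho P=a-(D_t-w^*)\beta^{-1}(D_t-w)$. In terms of
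\[
\psi=\big(u,\ \beta^{-1}(D_t-w)u\big)=(u,\ \rho\,\ii^{-1}\p_nu),
\]
the equation $Pu=f$ becomes
\begin{equation}\label{eq:system}
(D_t-A(t))\psi=-(0,\alpha\rho f),\qquad A(t)=\mat{w}{\beta}{a}{w^*}.
\end{equation}
The evolution of this system is
\begin{equation}\label{eq:Theta}
U(t,s)=\Theta_t\,\cU(t,s)\,\Theta_s^{-1},\qquad\Theta_t=\diag(1,\rho_t).
\end{equation}
By (S2) and the equation, $U$ is of class $C^j$ with values in $\cB^{j+1}$. The operator $A(t)$ is symmetric for the \emph{charge}
\[
q(\phi,\psi)=(\phi_0|\psi_1)+(\phi_1|\psi_0),
\]
so $U(t,s)$ preserves $q$.

Writing covectors as $(\tau,k)$, we have $\cN^\pm=\{\tau=b\cdot k\pm\alpha|k|_h,\ k\neq0\}$.

\begin{lemma}\label{lem:A}
Set $A(\infty)=A_\out$. There is $T\geq0$ such that on $[T,\infty]$:
\begin{enumerate}
\item $|b|_h\leq\alpha/2$, so that $\pm\tau>0$ on $\cN^\pm$;
\item $\p_t^jA$ is integrable in $\cB^1$ for all $j\geq1$;
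\item $A(t)$ is invertible. For each $n\in\zz$, $A(t)^n$ and all its derivatives are bounded in $\cB^n$, $\p_tA(t)^n$ is integrable in $\cB^n$, and $A(t)^n\to A_\out^n$ in $\cB^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $b\to0$. The time derivatives of the coefficients of $A$ are integrable in $\BT$, hence also bounded. By (S1) this gives (2), and (3) for $n\geq0$. The equation $A(t)\psi=\phi$ is equivalent to
\[
L\psi_0=\phi_1-w^*\beta^{-1}\phi_0,\qquad\psi_1=\beta^{-1}(\phi_0-w\psi_0),
\]
where $L=a-w^*\beta^{-1}w$. The coefficients of $L(t)$ converge to those of $a_\out$. By $(\mathrm{pos})$, $(u|a_\out u)$ is equivalent to $\|u\|^2_{H^1}$. So for large $t$ the operator $L(t)$ is uniformly elliptic and uniformly positive, and (S1) bounds $A(t)^{-1}$ in $\cB^{-1}$. The rest follows from the resolvent identity and the Leibniz rule.
\end{proof}

\subsection{Norms adapted to the vacuum}
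The energy $q(\phi,A_\out\psi)=(\phi_0|a_\out\psi_0)+(\phi_1|\alpha_\out\psi_1)$ is a scalar product defining the topology of $\cH^{1/2}$. For this product $A_\out$ is symmetric and has a bounded inverse, so it is selfadjoint. Let $\|\cdot\|_{1/2}$ be the energy norm, and put
\[
S=\sgn A_\out,\qquad\|\psi\|_m=\big\||A_\out|^{m-1/2}\psi\big\|_{1/2}.
\]
This is an equivalent norm on $\cH^m$: for $m\in\frac12+\zz$ by Lemma~\ref{lem:A}, and for other $m$ by interpolation. We use these norms from now on, so (S3) applies. The operators $S$ and $\ee^{\ii tA_\out}$ are unitary on every $\cH^m$, and $c^{\pm,\vac}_\out=\frac12(\one\pm S)$. By the spectral theorem,
\begin{equation}\label{eq:q}
\begin{gathered}
q(\phi,\psi)=\langle\phi,S\psi\rangle_{\cH^0},\qquad|q(\phi,\psi)|\leq\|\phi\|_m\|\psi\|_{-m},\\
q(\psi,A_\out^n\psi)=\|\psi\|^2_{n/2}\quad\text{for odd }n\in\zz .
\end{gathered}
\end{equation}

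\subsection{States and two-point functions}\label{ss:two}
For $f\in\coinf(M)$ let
\[
\Gamma f=\int U(0,s)\,(0,\alpha\rho f)(s)\,ds .
\]
Duhamel's formula for \eqref{eq:system} gives $\ii Gf=\pi_0U(\cdot,0)\Gamma f$. Suppose that $c^\pm\in\cB^0$ are $q$-symmetric, with $c^++c^-=\one$ and $\pm q(\psi,c^\pm\psi)\geq0$. Set
\begin{equation}\label{eq:Lambda}
\Lambda^\pm f=\pm\pi_0U(\cdot,0)\,c^\pm\,\Gamma f .
\end{equation}
Then $(f|\Lambda^\pm f')_{L^2(M,g)}=\pm q(\Gamma f,c^\pm\Gamma f')$, and therefore
\[
\Lambda^\pm\geq0,\qquad P\Lambda^\pm=\Lambda^\pm P=0,\qquad\Lambda^+-\Lambda^-=\ii G .
\]
These are the conditions for $\Lambda^\pm$ to be the two-point functions of a quasi-free state, and the $c^\pm$ are called its time-$0$ covariances. The state is pure if the $c^\pm$ extend to projections on the completion of $\coinf(\Sigma)^2$ for the scalar product $q(\cdot,(c^+-c^-)\,\cdot)$; see \cite[Ch.~4]{Ge}.

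\section{Existence of the \emph{out} state}\label{sec:exist}

\subsection{Energy estimate}

\begin{lemma}\label{lem:energy}
For every $m\in\rr$,
\[
\sup_{t,s\geq0}\|U(t,s)\|_m<\infty,\qquad\limsup_{t,s\to+\infty}\|U(t,s)\|_m\leq1 .
\]
\end{lemma}

\begin{proof}
By (S2) it suffices to prove the second claim, and by (S3) we may take $m=n/2$ with $n\in\zz$ odd. Let $\eta(t)=\|\p_tA(t)^n\|_{m\to-m}$. Choose $T'\geq T$ so large that $\varepsilon=\int_{T'}^\infty\eta\,dt\leq\frac12$.

For a solution $\psi(t)$ with data in $\coinf(\Sigma)^2$, let $e(t)=q(\psi(t),A(t)^n\psi(t))$. For $t\geq T'$ we have $\|A(t)^n-A_\out^n\|_{m\to-m}\leq\varepsilon$, so \eqref{eq:q} gives
\[
(1-\varepsilon)\|\psi(t)\|_m^2\leq e(t)\leq(1+\varepsilon)\|\psi(t)\|_m^2 .
\]
Since $A(t)$ is $q$-symmetric and commutes with $A(t)^n$, the two terms of $e'$ containing $\p_t\psi$ cancel. Hence $|e'|=|q(\psi,(\p_tA^n)\psi)|\leq2\eta e$. By Gronwall's lemma,
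\[
\|U(t,s)\|_m^2\leq\frac{1+\varepsilon}{1-\varepsilon}\,\ee^{2\varepsilon},\qquad t,s\geq T' .
\]
Finally, $\varepsilon\to0$ as $T'\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, parts (1) and (2)}
Let $S_t=U(0,t)SU(t,0)$. Write $U=U(t,s)$, and let $U^\dagger$ be its adjoint in $\cH^0$. By \eqref{eq:q}, conservation of charge reads $U^\dagger SU=S$. Thus $U^{-1}=SU^\dagger S$, which gives
\[
\|U^{-1}\|_0=\|U\|_0,\qquad U^{-1}SU-S=S(U^\dagger U-\one).
\]
The first identity implies $\|U\|_0^{-2}\leq U^\dagger U\leq\|U\|_0^2$. Since $S_t-S_s=U(0,s)(U^{-1}SU-S)U(s,0)$, Lemma~\ref{lem:energy} yields
\[
\|S_t-S_s\|_0\leq C\big(\|U(t,s)\|_0^2-1\big)\longrightarrow0,\qquad t,s\to+\infty .
\]
The family $S_t$ is also bounded in $\cB^0$. By (S3) it therefore converges in $\cB^0$, to a limit $S_\out$.

As $\Theta_t\to\one$ in $\cB^0$, it follows from \eqref{eq:Theta} that the limit \eqref{eq:limit} exists in $\cB^0$, and that
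\[
\Theta_0\,c^\pm_\out(0)\,\Theta_0^{-1}=\tfrac12(\one\pm S_\out)=:c^\pm .
\]
This proves (1).

Each $S_t$ is a $q$-symmetric involution, hence so is $S_\out$. Moreover
\[
q(\psi,S_\out\psi)=\lim_{t\to+\infty}\|U(t,0)\psi\|_0^2,
\]
which is equivalent to $\|\psi\|_0^2$ by Lemma~\ref{lem:energy}. So the $c^\pm$ are $q$-symmetric projections with
\[
\pm q(\psi,c^\pm\psi)=q(c^\pm\psi,S_\out c^\pm\psi)\geq0,
\]
and the completion in Subsect.~\ref{ss:two} is $\cH^0$. This proves (2).\qed

\section{The Hadamard property}\label{sec:had}

\subsection{Time averages are smoothing}

\begin{lemma}\label{lem:ibp}
If $B\in\coinf(\,]T,\infty[\,;\cB^1)$, then $\int B(s)U(s,0)\,ds$ is smoothing. More precisely, for $m\in\rr$ and every integer $N\geq0$,
\[
\Big\|\int B(s)U(s,0)\,ds\Big\|_{m+1-N\to m}\leq C_{m,N}\sum_{j\leq N}\int\|\p_s^jB(s)\|_{m+1\to m}\,ds,
\]
with $C_{m,N}$ independent of $B$.
\end{lemma}

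\begin{proof}
Since $U(s,0)=A(s)^{-1}D_sU(s,0)$, an integration by parts replaces $B$ by $-D_s(BA^{-1})$. After $N$ such steps $B$ has become $\sum_{j\leq N}(\p_s^jB)\,C_j$, where each $C_j$ is a linear combination of products of $N$ factors $\p_s^i(A^{-1})$, $i\geq0$. By Lemmas \ref{lem:A} and \ref{lem:energy}, $C_j(s)U(s,0)$ is bounded in $\cB^{-N}$ for $s\geq T$.
\end{proof}

\subsection{The truncated Hilbert transform}
Fix a real even function $\theta\in\coinf(\,]-1,1[\,)$ with $\theta(0)=1$, and set
\[
(Kf)(t)=\frac1{\ii\pi}\,\mathrm{p.v.}\!\int\theta(s)f(t+s)\,\frac{ds}s
=\frac1{\ii\pi}\int\theta(s)\,\frac{f(t+s)-f(t)}s\,ds .
\]
Then $K=\kappa(D_t)$, where $\kappa(\tau)=\pi^{-1}\int\theta(s)s^{-1}\sin(\tau s)\,ds$. The function $\kappa$ is odd, and $\kappa'=\hat\theta/\pi$ is a Schwartz function with integral $2$. Hence
\begin{equation}\label{eq:kappa}
\kappa(\tau)-\sgn\tau=O(|\tau|^{-\infty}),\qquad|\tau|\to\infty .
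\end{equation}
Let $Y(t)\in\cB^1$ be the result of applying $K$ to the function $t\mapsto U(t,0)$.

\begin{proposition}\label{prop:key}
The operator $Z(t)=U(t,0)S_\out-Y(t)$ belongs to $C^\infty(\,]T+1,\infty[\,;\cB^{-\infty})$.
\end{proposition}

\begin{proof}
\emph{Step 1: $Y$ almost solves the equation.} As $K$ commutes with $D_t$,
\[
F(t):=(D_t-A(t))Y(t)=\int B(t,s)U(s,0)\,ds,
\]
where
\[
B(t,s)=\frac{\theta(s-t)}{\ii\pi}\,\frac{A(s)-A(t)}{s-t}
=\frac{\theta(s-t)}{\ii\pi}\int_0^1A'\big(t+\sigma(s-t)\big)\,d\sigma .
\]
This kernel is smooth with values in $\cB^1$ and is supported in $|s-t|<1$. By Fubini's theorem and Lemma~\ref{lem:A}(2), for each seminorm of $\cB^1$,
\[
\int_{T+1}^\infty\!\int\|\p_s^jB(t,s)\|\,ds\,dt\leq C_j\sum_{i=1}^{j+1}\int_T^\infty\|\p_t^iA(t)\|\,dt<\infty .
\]
We apply Lemma~\ref{lem:ibp} to $B(t,\cdot)$ and its $t$-derivatives. It shows that $F$ is smooth and integrable on $]T+1,\infty[$ with values in $\cB^{-\infty}$.

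Now $\p_t\big(U(0,t)Y(t)\big)=\ii U(0,t)F(t)$, and $U$ is bounded in $\cB^0$. So $U(0,t)Y(t)$ has a limit $Y_\infty$ in $\cB^1$, and
\begin{equation}\label{eq:Z}
Z(t)=U(t,0)\Big(S_\out-Y_\infty+\ii\int_t^\infty U(0,s)F(s)\,ds\Big).
\end{equation}

\emph{Step 2: $S_\out-Y_\infty$ is smoothing.} Write $Y(t)=J(t)U(t,0)$. Then
\[
J(t)-\kappa(A_\out)=\frac1{\ii\pi}\int\theta(s)\,\frac{U(t+s,t)-\ee^{\ii sA_\out}}s\,ds .
\]
By Duhamel's formula the numerator equals
\[
\ii\int_0^s\ee^{\ii(s-\sigma)A_\out}\big(A(t+\sigma)-A_\out\big)U(t+\sigma,t)\,d\sigma .
\]
As $t\to+\infty$ this is $|s|\,o(1)$ in $\cB^1$, uniformly for $|s|\leq1$. Hence $J(t)\to\kappa(A_\out)$ in $\cB^1$, and
\[
S_\out-Y_\infty=\lim_{t\to+\infty}U(0,t)\big(S-\kappa(A_\out)\big)U(t,0)\quad\text{in }\cB^1 .
\]
The operator $S-\kappa(A_\out)$ is smoothing by \eqref{eq:kappa}. By Lemma~\ref{lem:energy}, the operators $X$ under the limit satisfy $|\langle\phi,X\psi\rangle_{\cH^0}|\leq C_N\|\phi\|_{-N}\|\psi\|_{-N}$ for every $N$, uniformly in $t$. These bounds pass to the limit, so $S_\out-Y_\infty$ is smoothing. The proposition now follows from \eqref{eq:Z}.
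\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part (3)}
Write $\Lambda^\pm=\Lambda^\pm_\out$. By \eqref{eq:Lambda}, for $t>T+1$ we have
\[
\Lambda^\pm=\pm\tfrac12(\one\pm K)\,\ii G+\tfrac12\pi_0Z\Gamma,
\]
where $K$ acts on the first time variable. The operator $Z(t)U(0,s)$ is smooth in $(t,s)$ with values in $\cB^{-\infty}$. By Sobolev embedding the last term has a smooth kernel, which proves \eqref{eq:key}.

For any distribution $v$ on $M\times M$, the wave front set of $(\one\pm K)v$ lies in $\{\pm\tau\geq0\}$. Indeed, $K$ is a convolution in $t$ with compactly supported kernel, so we may assume that $v$ has compact support in the product of $\rr_t$ with a chart. The Fourier transform of $(\one\pm K)v$ is then $(1\pm\kappa(\tau))\hat v$. By \eqref{eq:kappa} it decays rapidly in a conic neighborhood of any direction with $\pm\tau<0$.

Let $(X,X')\in\WF'(\Lambda^\pm)$. We apply (S4) to $P$ acting on the first variable. It shows that $X\in\cN\cup o$, and that if $X\in\cN$ we may move $X$ along its bicharacteristic, keeping $X'$ fixed, without leaving $\WF'(\Lambda^\pm)$. This bicharacteristic stays in one half of $\cN$, and it reaches $\{t>T+1\}$ because the level sets of $t$ are Cauchy surfaces. There $\pm\tau\geq0$ by the previous paragraph, so $X\notin\cN^\mp$ by Lemma~\ref{lem:A}(1).

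Since $\Lambda^\pm$ is hermitian, the same holds for $X'$. Thus
\[
\WF'(\Lambda^\pm)\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o).
\]
In particular $\WF'(\Lambda^+)$ and $\WF'(\Lambda^-)$ are disjoint. As $\Lambda^+-\Lambda^-=\ii G$, both are contained in $\WF'(G)\subset\cN\times\cN$. This excludes the zero section in either factor and gives \eqref{eq:had}.\qed

\appendix
\section{}\label{app}

\subsection{Comparison of hypotheses, and proof of Theorem \ref{thm:model}}\label{app:hyp}
Assume $(\mathrm{td})$. In a uniform chart, the coefficients of a second order differential operator are recovered by applying it to cut-off monomials of degree at most $2$. By Sobolev embedding, their $\BT$ seminorms are therefore controlled by the norms of the operator from $H^{m+2}$ to $H^m$. Applying this to $\p_t^j(-\Delta_{h_t}+V_t)$ shows that $\p_t^jh^{-1}$ and $\p_t^jV$ are integrable in $\BT$ for $j\geq1$.

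The limit of $h^{-1}$ is the principal symbol of $a_\out$, so it is uniformly positive by ellipticity. Hence $(\mathrm{bg})$ and $(\mathrm{ast})$ hold with $\alpha=1$, $b=0$, and $a_\out=-\Delta_{h_\out}+V_\out$. The spectrum of this operator lies in $[m_0^2,\infty[$, which is $(\mathrm{pos})$. So Theorem~\ref{thm:model} follows from Theorem~\ref{thm:main}.

In \cite[Thm.~5.5]{GW2} the coefficients satisfy $(\mathrm{bg})$, the shift tends to zero, and the $j$-th time derivatives are $O(t^{-\mu-j})$ in $\BT$ for $j\geq1$ and some $\mu>0$. This implies $(\mathrm{ast})$. The positivity assumption made there is
\[
\tilde V:=\frac{d-1}{4d}\big(R_{\tilde h}-\alpha_\out^2R_{g_\out}\big)+\alpha_\out^2V_\out\geq m_1^2>0 .
\]
Here $\tilde h=\alpha_\out^{-2}h_\out$, $g_\out=-\alpha_\out^2dt^2+h_\out$, and $R$ denotes scalar curvature. Put $\tilde u=\alpha_\out^{(d-1)/2}u$. Conformal covariance of $-\Box_g+\frac{d-1}{4d}R_g$, applied to time-independent functions, gives
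\[
(u|a_\out u)=\int_\Sigma\big(|d\tilde u|^2_{\tilde h}+\tilde V|\tilde u|^2\big)\,d\mathrm{vol}_{\tilde h}\geq m_1^2\,(u|\alpha_\out^{-1}u).
\]
So $(\mathrm{pos})$ holds.

\subsection{Proof of Theorem \ref{thm:main}, part (4)}
We first recall how the reference covariances are defined in \cite[Sect.~6]{GOW} and \cite[Sects.~4, 5]{GW2}. One follows the flow normal to the level sets of $t$ and rescales the metric by $\alpha^{-2}$. This turns $P$ into an operator $\p_t^2+r\p_t+\tilde a(t)$. Modulo smoothing operators, the latter is factorized as
\[
(\p_t+\ii\tilde\ell^\pm+r)(\p_t-\ii\tilde\ell^\pm),
\]
where $\tilde\ell^\pm\in C^\infty(\rr;\Psi^1(\Sigma))$ has principal symbol $\pm\sigma_{\rm pr}(\tilde a)^{1/2}$. The $c^\pm_\rf(0)\in\cB^0$ are the complementary projections onto the data of the solutions $\tilde u$ with $(\p_t-\ii\tilde\ell^\pm)\tilde u=0$ at $t=0$.

For such a solution, $(\p_t-\ii\tilde\ell^\pm)\tilde u$ solves a first order hyperbolic equation with zero initial value, whose source is a smoothing operator applied to the data. Put $p^\pm=\Theta_0c^\pm_\rf(0)\Theta_0^{-1}$. In our variables this says that
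\begin{equation}\label{eq:ref}
(D_t-\ell^\pm(t))\,\pi_0U(t,0)p^\pm\ \text{ is smoothing and smooth in }t,
\end{equation}
where $\ell^\pm\in C^\infty(\rr;\Psi^1(\Sigma))$ has principal symbol $b\cdot k\pm\alpha|k|_h$. We use nothing else about $p^\pm$.

Since $c^+-p^+=c^+p^--c^-p^+$, it suffices to prove that $c^\mp p^\pm$ is smoothing. We treat $c^-p^+$; for $c^+p^-$, replace $\tau$ by $-\tau$ below. Let $t_0=T+2$ and
\[
\Psi(s)=U(t_0+s,0)p^+,\qquad\Phi=\pi_0\Psi,\qquad\ell(s)=\ell^+(t_0+s).
\]
By Proposition~\ref{prop:key}, modulo a smoothing operator $U(t_0,0)c^-p^+$ equals
\[
\tfrac12\big((\one-K)\Psi\big)(0)=\frac1{2\pi}\int_0^\infty I(\tau)\,d\tau,\qquad
I(\tau)=\int\theta(s)\ee^{\ii\tau s}\Psi(s)\,ds .
\]
This identity is Fourier inversion for $\theta\Psi$, applied to smooth data. Fix an integer $N\geq0$. By Lemma~\ref{lem:ibp}, $\|I(\tau)\|_{-N\to N}$ is locally bounded in $\tau$. It remains to show that it is $O(\tau^{-2})$ as $\tau\to+\infty$.

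By \eqref{eq:ref}, $R=(D_s-\ell)\Phi$ is smoothing and smooth in $s$. The first row of \eqref{eq:system} gives
\[
\Psi=E\Phi+(0,\beta^{-1}R),\qquad E=\big(\one,\ \beta^{-1}(\ell-w)\big):H^{m+1/2}\to\cH^m .
\]
The second term contributes $O(\tau^{-\infty})$ to $I(\tau)$.

By Lemma~\ref{lem:A}(1), $\ell(s)$ is elliptic with positive principal symbol for $|s|\leq1$. By G\aa rding's inequality, for $m$ in a bounded set and $\tau$ large, $Q=(\tau+\ell(s))^{-1}$ exists and satisfies
\begin{equation}\label{eq:Q}
\|\p_s^jQ\|_{H^m\to H^m}\leq C_j\tau^{-1},\qquad\|\p_s^jQ\|_{H^m\to H^{m+1}}\leq C_j .
\end{equation}
In $\int\theta E\,\ee^{\ii\tau s}\Phi\,ds$ we substitute
\[
\ee^{\ii\tau s}\Phi=QD_s(\ee^{\ii\tau s}\Phi)-\ee^{\ii\tau s}QR
\]
and integrate by parts, $2N+2$ times in succession.

Each term containing $R$ is the integral of $\ee^{\ii\tau s}$ against a compactly supported amplitude. This amplitude and its first two $s$-derivatives are bounded from $\cH^{-N}$ to $\cH^N$, uniformly in $\tau$, so the term is $O(\tau^{-2})$. Each remaining term contains $2N+2$ factors $\p_s^jQ$. We estimate two of them by the first bound in \eqref{eq:Q}, and the other $2N$ by the second. This again gives $O(\tau^{-2})$ from $\cH^{-N}$ to $\cH^N$. As $N$ is arbitrary, $c^-p^+$ is smoothing.\qed

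\begin{thebibliography}{GOW}

\bibitem[BGP]{BGP} C.~B\"ar, N.~Ginoux, F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.

\bibitem[CS]{CS} A.~P.~Contini, A.~Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358.

\bibitem[DS]{DS} J.~Derezi\'nski, D.~Siemssen, \emph{An evolution equation approach to the Klein-Gordon operator on curved spacetime}, Pure Appl. Anal. \textbf{1} (2019), 215--261; arXiv:1709.03911.

\bibitem[DH]{DH} J.~J.~Duistermaat, L.~H\"ormander, \emph{Fourier integral operators II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem[Ge]{Ge} C.~G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, EMS, 2019; arXiv:1901.10175.

\bibitem[GOW]{GOW} C.~G\'erard, O.~Oulghazi, M.~Wrochna, \emph{Hadamard states for the Klein-Gordon equation on Lorentzian manifolds of bounded geometry}, Comm. Math. Phys. \textbf{352} (2017), 519--583; arXiv:1602.00930.

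\bibitem[GS]{GS} C.~G\'erard, T.~Stoskopf, \emph{Hadamard property of the in and out states for Dirac fields on asymptotically static spacetimes}, arXiv:2108.11955.

\bibitem[GW1]{GW1} C.~G\'erard, M.~Wrochna, \emph{Construction of Hadamard states by pseudo-differential calculus}, Comm. Math. Phys. \textbf{325} (2014), 713--755.

\bibitem[GW2]{GW2} C.~G\'erard, M.~Wrochna, \emph{Hadamard property of the in and out states for Klein-Gordon fields on asymptotically static spacetimes}, Ann. Henri Poincar\'e \textbf{18} (2017), 2715--2756; arXiv:1609.00190.

\bibitem[HW]{HW} M.~B.~Hastings, X.-G.~Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B \textbf{72} (2005), 045141.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III, IV}, Springer, 1985.

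\bibitem[Ju]{Ju} W.~Junker, \emph{Hadamard states, adiabatic vacua and the construction of physical states for scalar quantum fields on curved spacetime}, Rev. Math. Phys. \textbf{8} (1996), 1091--1159.

\bibitem[KW]{KW} B.~S.~Kay, R.~M.~Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys. Rep. \textbf{207} (1991), 49--136.

\bibitem[Mol]{Mol} M.~Molodyk, \emph{Classical and quantum scattering of massive Klein-Gordon fields in asymptotically flat spacetimes}, arXiv:2610.17819.

\bibitem[Mor]{Mor} V.~Moretti, \emph{Quantum out-states holographically induced by asymptotic flatness: invariance under spacetime symmetries, energy positivity and Hadamard property}, Comm. Math. Phys. \textbf{279} (2008), 31--75.

\bibitem[Ra]{Ra} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. \textbf{179} (1996), 529--553.

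\bibitem[SV]{SV} H.~Sahlmann, R.~Verch, \emph{Passivity and microlocal spectrum condition}, Comm. Math. Phys. \textbf{214} (2000), 705--731.

\bibitem[Sh]{Sh} M.~A.~Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.

\bibitem[SVW]{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems}, J. Math. Phys. \textbf{43} (2002), 5514--5530.

\bibitem[VW]{VW} A.~Vasy, M.~Wrochna, \emph{Quantum fields from global propagators on asymptotically Minkowski and extended de Sitter spacetimes}, Ann. Henri Poincar\'e \textbf{19} (2018), 1529--1586.

\end{thebibliography}

\end{document}
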